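\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dg}{^{\circ}}

\begin{document}

\title[Optimal frames for two erasures]{Optimal Planar Frames for Two Erasures and an Extremal Polygon Problem for Locally Positive Semidefinite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\pi_n$ be the least possible value of the largest squared spectral norm of a $2\times2$ submatrix of a real $n\times 2$ matrix with orthonormal columns. This number is the optimal two-erasure error of a Parseval frame in $\mathbb R^2$, and it locates a boundary point of the set of spectra of $2$-locally positive semidefinite matrices. Acevedo, Blekherman, Debus, Lee and Riener posed the problem of finding it. Working with the convex polygon whose edges are the squared frame vectors, we solve the problem for every even $n\ge6$: we have $\pi_n=12/(3n+2)$, and the unique optimal polygon is a subdivided rectangle. In particular, the optimal frame is neither harmonic nor of equal norms. For odd $n$ we show that $4/\pi_n=n+\frac23-\frac{8}{9\sqrt n}+O(1/n)$.
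\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setup}
Let $U\in\mathbb R^{n\times2}$ satisfy $U^TU=I_2$, so that its rows form a Parseval frame in $\mathbb R^2$. Write $U_{ij}$ for the submatrix formed by rows $i$ and $j$, and define
\[
\kappa(U):=\max_{i<j}\|U_{ij}\|_2^2,\qquad \pi_n:=\min_{U^TU=I_2}\kappa(U).
\]
We call $U$ \emph{optimal} if $\kappa(U)=\pi_n$.

The constant $\pi_n$ arises in two ways. In frame theory, $\kappa(U)$ is the worst reconstruction error, in operator norm, caused by losing two frame coefficients \cite{HP}. Among frames whose vectors have equal norms, the harmonic frame is best, with
\begin{equation}\label{harm}
\kappa=\frac2n\Big(1+\cos\frac\pi n\Big).
\end{equation}
In optimization, a real symmetric matrix is called \emph{$2$-locally positive semidefinite} if all its $2\times2$ principal submatrices are positive semidefinite. The spectra of such matrices were studied in \cite{BDSS,Koz,ABDLR}. For $t<1$, a matrix with spectrum $(1,\dots,1,t,t)$ has the form $I-(1-t)UU^T$. Hence this spectrum occurs if and only if
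\begin{equation}\label{spec}
t\ge 1-1/\pi_n .
\end{equation}

The closest earlier work is that of Acevedo, Blekherman, Debus, Lee and Riener \cite{ABDLR}. They describe all spectra for $n=4$, and it follows that $\pi_4$ is given by \eqref{harm}. They show that the harmonic frame maximizes the least singular value of the submatrices $U_{ij}$. They also prove a linear inequality for the spectra $(1,\dots,1,s,t)$, which does not determine $\pi_n$. In their list of open problems \cite[Section 5]{ABDLR} they pose the following, stated there for a constant $\pi^{\max}_{n,2}$.

\begin{problem}[\cite{ABDLR}]\label{prob}
Find $\pi_n$ and the optimal configurations.
\end{problem}

They restate the problem in terms of convex polygons and discuss candidates. One of these, which they call the house, is verified to be a strict local minimum.

\subsection{Our contribution}
We solve Problem \ref{prob} for all even $n\geq 6$.

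\begin{theorem}\label{even}
Let $n\ge6$ be even.
\begin{enumerate}
\item[\rm(i)] We have $\pi_n=\dfrac{12}{3n+2}$.
\item[\rm(ii)] The optimal matrix is unique up to the order and signs of its rows and right multiplication by an orthogonal matrix. The rows of $\sqrt{3n+2}\,U$ are $(2,2)$, $(2,-2)$, and $\frac{n-2}2$ copies of each of $(\sqrt6,0)$ and $(0,\sqrt6)$.
\item[\rm(iii)] The vector $(1,\dots,1,t,t)\in\mathbb R^n$ is the spectrum of a $2$-locally positive semidefinite matrix if and only if $t\ge\frac{10-3n}{12}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For example, $\pi_6=0.6$, whereas \eqref{harm} gives $0.622\ldots$. The hypothesis $n\ge6$ is needed, since $\pi_4=\frac{2+\sqrt2}4<\frac67$.
\end{remark}

For odd $n$ the two groups of repeated rows cannot have the same size. Our second result gives the cost of this obstruction.

\begin{theorem}\label{odd}
As $n\to\infty$ through odd integers,
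\[
\frac4{\pi_n}=n+\frac23-\frac{8}{9\sqrt n}+O\Big(\frac1n\Big).
\]
\end{theorem}

We do not determine the exact value of $\pi_n$ for odd $n\ge5$.

Our approach follows Xu, Xu and Zhang \cite{XXZ}. They found optimal frames for phase retrieval in $\mathbb R^2$ by regarding the squared frame vectors as the edges of a convex polygon, and then analyzing the turning angles of the extremal polygons. The squared vectors are the diagram vectors of \cite{HKLW}. Nesterenko \cite{Nes} used the same correspondence for the two-column case of a conjecture of Goreinov, Tyrtyshnikov and Zamarashkin, a case later proved in \cite{SP}. The polygon form of Problem \ref{prob} is due to \cite{ABDLR}, and we claim no priority for the rectangle as a candidate. In \cite{XXZ} the resulting polygon problem is Reinhardt's classical one. Here no such theory is available, and the new part of this paper is the solution of the polygon problem.

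\section{Preliminaries}

\subsection{Notation}
We identify $\mathbb R^2$ with $\mathbb C$ and write $\langle z,w\rangle=\operatorname{Re}(z\bar w)$. Put $y^+=\max(y,0)$ and $y^-=\max(-y,0)$. Angles are in radians unless marked with a degree sign. We use the functions
\[
b(\theta):=2\tan^2\frac\theta4\quad(0\le\theta<2\pi),\qquad h(\theta):=\frac{1-\cos\theta}{3+\cos\theta}.
\]
The function $b$ is increasing and convex with $b(0)=0$, hence superadditive. We will use the weak majorization inequality \cite{MOA} in the following form: if $u_1\ge u_2\ge\cdots$ and $v_1\ge v_2\ge\cdots$ are finite sequences in $[0,2\pi)$ with $\sum_{i\le k}u_i\le\sum_{i\le k}v_i$ for all $k$, then $\sum b(u_i)\le\sum b(v_i)$.

The function $h$ is increasing on $[0,\pi]$ and convex on $[0,120\dg]$, and $h'(\theta)=4\sin\theta/(3+\cos\theta)^2$. With $\beta_0=\arccos\frac13\approx70.53\dg$ and $\beta_1=\arccos(-\frac15)\approx101.54\dg$, we have
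\begin{equation}\label{hfacts}
h(\beta_0)=\tfrac15,\quad h(\tfrac\pi2)=\tfrac13,\quad h(\beta_1)=\tfrac37,\quad h'(\tfrac\pi2)=\tfrac49,\quad \tfrac13<h'<\tfrac12\ \text{ on }[\beta_0,\beta_1].
\end{equation}

\subsection{Frames and polygons}
Let $u_1,\dots,u_n\in\mathbb C$ be the rows of $U$, and put $z_i=u_i^2$. For any index set $S$, the eigenvalues of $\sum_{i\in S}u_iu_i^T$ are $\frac12\big(\sum_S|z_i|\pm|\sum_Sz_i|\big)$. This gives the following lemma.

\begin{lemma}[\cite{HKLW,Nes,ABDLR}]\label{dict}
We have $U^TU=I_2$ if and only if $\sum z_i=0$ and $\sum|z_i|=2$. Moreover, $2\|U_{ij}\|_2^2=|z_i|+|z_j|+|z_i+z_j|$.
\end{lemma}

Thus the $z_i$, ordered by argument, are the edges of a convex polygon, possibly degenerate. It is convenient to rescale them.

\begin{definition}
A family of \emph{edges} $z_1,\dots,z_n\in\mathbb C$ is \emph{admissible} if
\[
|z_i|+|z_j|+|z_i+z_j|\le2\qquad(i\ne j),
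\]
and \emph{closed} if $\sum z_i=0$. Put $x_i=|z_i|$. The \emph{excess} of $z_i$ is $y_i=2x_i-1$, and the \emph{total excess} is $G=\sum y_i$. An edge is \emph{long} if its excess is positive.
\end{definition}

Admissibility gives $x_i\le1$. Let $G_n$ be the largest total excess of a closed admissible family of $n$ edges. Since $\sum x_i=(n+G)/2$, Lemma \ref{dict} gives
\begin{equation}\label{piG}
\pi_n=\frac4{n+G_n},
\end{equation}
and the optimal matrices correspond to the families with $G=G_n$.

We order the edges cyclically by direction, giving zero edges an arbitrary direction and breaking ties arbitrarily. The angles between consecutive edges are the \emph{gaps}. They sum to $2\pi$. A \emph{run} is a set of consecutive edges, and its \emph{span} is the sum of the gaps between its members. If $n$ is even, taking every second gap divides the edges into $n/2$ \emph{pairs}. We call such a set of gaps a \emph{matching}. One of the two matchings has total at most $\pi$.

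\subsection{Inequalities for admissible families}

\begin{lemma}\label{pairs}
Let $z_i,z_j$ be two edges of an admissible family, and let $\theta<2\pi$ be the length of an arc joining their directions. Then
\begin{gather}
y_i+y_j\le x_ix_j-\langle z_i,z_j\rangle=x_ix_j(1-\cos\theta),\label{p1}\\
y_i+y_j\le(1+y_iy_j)\,h(\theta),\label{p2}\\
(1+y_i)(1+y_j)\cos^2\tfrac\theta2\le(1-y_i)(1-y_j),\label{p3}\\
y_i+y_j\le b(\theta).\label{p4}
\end{gather}
For edges of length at most $1$, each of \eqref{p1}--\eqref{p3} is equivalent to admissibility of the two edges. Furthermore, any two or more edges lying in an arc of length $\Theta<2\pi$ have total excess at most $b(\Theta)$.
\end{lemma}

\begin{proof}
Squaring $|z_i+z_j|\le2-x_i-x_j$ gives \eqref{p1}. Substituting $x=(1+y)/2$ turns it into \eqref{p2} and \eqref{p3}. Projection on the bisector gives $|z_i+z_j|\ge(x_i+x_j)\cos\frac\theta2$. So $x_i+x_j\le\sec^2\frac\theta4$, which is \eqref{p4}. For the last claim, add \eqref{p4} over consecutive edges in the arc and over the two extreme edges. Each edge is counted twice, and the sum is at most $2b(\Theta)$ by superadditivity.
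\end{proof}

In particular, three consecutive edges separated by gaps $\sigma,\alpha$ have total excess at most
\begin{equation}\label{tau}
\tau(\sigma,\alpha):=\tfrac12\big(b(\sigma)+b(\alpha)+b(\sigma+\alpha)\big).
\end{equation}
Also, let $A$ be an index and $J$ an index set not containing $A$. Summing \eqref{p1} over $j\in J$ gives
\begin{equation}\label{row}
|J|\,\frac{3y_A-1}4+\Big(1-\frac{x_A}2\Big)\sum_{j\in J}y_j\le-\Big\langle z_A,\sum_{j\in J}z_j\Big\rangle .
\end{equation}

\section{Optimal polygons with an even number of edges: Proof of Theorem \ref{even}}

This section derives Theorem \ref{even} from the following statement about polygons, whose proof is given in Section \ref{sec:poly}.

\begin{theorem}\label{poly}
Let $n\ge6$ be even. Every closed admissible family of $n$ edges has $G\le\frac23$. Equality holds if and only if, after a rotation, the family consists of $\frac23\mathrm i$, $-\frac23\mathrm i$, and $\frac{n-2}2$ copies of each of $\frac12$ and $-\frac12$.
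\end{theorem}

\begin{proof}[Proof of Theorem \ref{even}]
Theorem \ref{poly} and \eqref{piG} give (i). For (ii), rescale the extremal family to perimeter $2$ and take square roots. Part (iii) follows from (i) and \eqref{spec}, the case $t\ge1$ being trivial.
\end{proof}

\subsection{Consequences of closedness}
We first show that a closed family with large total excess cannot have very long edges or very large empty arcs.

\begin{definition}
An admissible family with an even number $n\ge6$ of edges is \emph{spread} if the following hold.
\begin{enumerate}
\item[\rm(S1)] Every excess is at most $\frac37$.
\item[\rm(S2)] Any three consecutive gaps sum to at most $231\dg$.
\item[\rm(S3)] If a matching of total at most $180\dg$ contains a gap $\theta\ge108\dg$, then the two gaps adjacent to $\theta$ sum to at most $104\dg$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{spread}
Let $n\ge6$ be even. A closed admissible family of $n$ edges with $G\ge\frac23$ is spread.
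\end{lemma}

\begin{proof}
(S1) Suppose $y=y_A\ge\frac13$. Apply \eqref{row} with $J$ consisting of all other indices, so that the right side is $x_A^2$. Multiplying by $4$, we obtain
\[
5(3y-1)+(\tfrac23-y)(3-y)\le(1+y)^2,
\]
which is $y\le\frac37$.

(S2) Let $P,Q$ be the two edges enclosed by the three gaps, and put $s=y_P+y_Q$. The other edges lie in an arc of length $2\omega$, where $2\pi-2\omega$ is the sum of the three gaps. We may assume $\omega<\frac\pi2$. These edges have total length at least $\frac12(\frac{14}3-s)$, and their sum has modulus
\begin{equation}\label{res}
|z_P+z_Q|\le\min(x_P+x_Q,\,2-x_P-x_Q)=1-\tfrac12|s|.
\end{equation}
Projecting on the bisector of the arc gives $\cos\omega\le(2-|s|)/(\frac{14}3-s)\le\frac37$. Hence $\omega>64.5\dg$.

(S3) Let $P,Q$ be the pair with gap $\theta$. Put $s=y_P+y_Q$ and $Y=G-s$. If (S3) fails, the other edges lie in an arc of half-length $\omega_0=128\dg-\theta/2\le74\dg$. Let $e$ be the unit vector bisecting this arc.

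Consider another pair $z_i,z_j$ of the matching. Its gap $\alpha$ satisfies $\alpha\le180\dg-\theta\le\omega_0$. When the pair is rotated within the arc, $\langle z_i+z_j,e\rangle$ is a concave function of the rotation angle. So it is least when one of the two edges, say $z_i$, is at an end of the arc. Therefore
\[
\langle z_i+z_j,e\rangle-(x_i+x_j)\cos\omega_0\ \ge\ 2x_j\sin(\omega_0-\tfrac\alpha2)\sin\tfrac\alpha2\ \ge\ x_j(1-\cos\alpha)\ \ge\ \tfrac75(y_i+y_j)^+ .
\]
The last step uses \eqref{p1} and $x_i\le\frac57$. Summing over these pairs and using \eqref{res}, we get
\[
(2+\tfrac12Y)\cos\omega_0+\tfrac75Y^+\le1-\tfrac12s\le\tfrac23+\tfrac12Y .
\]
Since $\cos\omega_0>\frac15$, this implies $2\cos\omega_0\le\frac23-Y^+$. As $\frac23-Y\le s\le b(\theta)$, we conclude that
\[
\cos\omega_0\le\min\big(\tfrac13,\tan^2\tfrac\theta4\big).
\]
For $\theta\ge116\dg$ this is false, because $\cos70\dg>\frac13$. On $[108\dg,116\dg]$ the function $\cos(128\dg-\frac\theta2)-\tan^2\frac\theta4$ is concave, and its values at the endpoints exceed $0.016$ and $0.034$. So the inequality is false there too.
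\end{proof}

\subsection{Locating two long edges}
The next proposition does not assume closedness. Its threshold is slightly below $\frac23$ so that it can be used again in Section \ref{sec:odd}.

\begin{proposition}\label{two}
A spread family with $G\ge0.665$ has two edges $A,B$ whose removal leaves two runs $C,D$ with the following properties. Each run has at least two edges and span less than $36\dg$. Their total excesses satisfy $Y_C^++Y_D^+<\frac1{30}$.
\end{proposition}

\begin{proof}
Fix a matching of total at most $180\dg$, and let $\theta\ge\theta'$ be its two largest gaps.

\smallskip\noindent\emph{Step 1: $\theta<108\dg$.}
Suppose $\theta\ge108\dg$. Let $\sigma\ge\sigma'$ be the two gaps adjacent to $\theta$. Let $\alpha$ and $\alpha'$ be the gaps that follow $\sigma$ and $\sigma'$, going away from $\theta$. Both belong to the matching. Let $\rho$ be the sum of its remaining gaps, other than $\theta$. Then
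\[
\sigma+\sigma'\le104\dg,\qquad\sigma+\alpha\le123\dg,\qquad\alpha+\alpha'+\rho\le72\dg .
\]
Take the three edges on each side of the gap $\theta$, and keep the other edges in their pairs. By \eqref{p4}, \eqref{tau} and (S1),
\[
G\le\min\big(\tau(\sigma,\alpha),\ \tfrac37+b(\alpha)\big)+\tau(\sigma',\alpha')+b(\rho).
\]
We have $\tau(\sigma',\alpha')+b(\rho)\le\tau(\sigma',\alpha'+\rho)$, and $\tau$ is increasing in both variables. So, after replacing $\sigma$ by $\max(\sigma,52\dg)$, we get $G\le\min(F_1,F_2)$, where
\begin{align*}
F_1(\sigma,\alpha)&=\tau(\sigma,\alpha)+\tau(104\dg-\sigma,\,72\dg-\alpha),\\
F_2(\sigma,\alpha)&=\tfrac37+b(\alpha)+\tau(104\dg-\sigma,\,72\dg-\alpha).
\end{align*}
The point $(\sigma,\alpha)$ lies in the region $52\dg\le\sigma\le104\dg$, $0\le\alpha\le124\dg-\sigma$. The segment from $(99\dg,0)$ to $(84\dg,40\dg)$ cuts this region into two quadrilaterals. The table lists their vertices in degrees, with the values of $F_1$ on the first and $F_2$ on the second, rounded up.
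\[
\begin{array}{c|cccc}
(\sigma,\alpha)&(52,0)&(99,0)&(84,40)&(52,72)\\
F_1&0.627&0.654&0.621&0.627\\\hline
(\sigma,\alpha)&(99,0)&(104,0)&(104,20)&(84,40)\\
F_2&0.657&0.640&0.551&0.572
\end{array}
\]
Both functions are convex. Hence $G\le0.657$, a contradiction.

\smallskip\noindent\emph{Step 2: $\theta+\theta'>167\dg$.}
Otherwise the gaps of the matching are weakly majorized by $(108\dg,59\dg,13\dg)$. Then \eqref{p4} gives
\[
G\le b(108\dg)+b(59\dg)+b(13\dg)<0.5193+0.1387+0.0065<0.665 .
\]

Call the pairs with gaps $\theta,\theta'$ \emph{wide}, and the other pairs \emph{narrow}. There is at least one narrow pair, and the narrow gaps sum to less than $13\dg$. Call the four edges of the wide pairs \emph{ends}. Each end is adjacent to a wide gap and to one other gap, its \emph{outer} gap.

\smallskip\noindent\emph{Step 3: choosing $A$ and $B$.}
Put $m(u)=\min(\frac37,b(u))$. We assign an arc to each end $E$.

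Suppose the outer gap of $E$ leads to a narrow pair, with gap $\alpha$. Let $c$ be the longer edge of that pair, chosen once for each pair. Assign to $E$ the arc from $E$ to $c$ through the outer gap, and let $u$ be its length. By \eqref{p4} and (S1),
\begin{equation}\label{charge}
y_E\le m(u)+y_c^-,\qquad\text{and the narrow pair has total excess at most } b(\alpha)-2y_c^- .
\end{equation}
A narrow pair is used by at most two ends, so the terms $y_c^-$ never increase a sum of these bounds.

Suppose instead that the outer gap $u$ joins two ends. Assign it to them jointly. By (S2) and Step 2, $u<64\dg$, so the two ends have total excess at most $b(u)=m(u)$.

The assigned arcs $u_1\ge u_2\ge\cdots$ do not overlap one another or the wide gaps. Therefore
\[
\sum_k u_k<193\dg,\qquad G\le\sum_k m(u_k)+b(13\dg).
\]
Define $u_*\in(99\dg,100\dg)$ by $b(u_*)=\frac37$, and put $\tilde u_k=\min(u_k,u_*)$, so that $m(u_k)=b(\tilde u_k)$. If $\tilde u_1+\tilde u_2\le170\dg$, then $(\tilde u_k)$ is weakly majorized by $(u_*,170\dg-u_*,23\dg)$. This would give
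\[
G\le\tfrac37+b(71\dg)+b(23\dg)+b(13\dg)<0.4286+0.2050+0.0203+0.0065<0.665 .
\]
Hence $\tilde u_1+\tilde u_2>170\dg$, and so $u_2>70\dg$. It follows that $u_1,u_2$ belong to two single ends $A,B$, each of whose outer gaps leads to a narrow pair. The remaining arcs sum to less than $23\dg$.

\smallskip\noindent\emph{Step 4: the two runs.}
Let $C,D$ be the runs left by removing $A$ and $B$. Each narrow pair lies within one run. Each of the other two ends lies in the same run as the narrow pair or end to which its outer gap leads. Applying the bounds of Step 3 to each run separately, and then superadditivity, gives
\[
Y_C^++Y_D^+\le b(23\dg)+b(13\dg)<\tfrac1{30}.
\]
If $A$ and $B$ formed a wide pair, we would have $G<b(108\dg)+\frac1{30}<0.665$. So they lie in different wide pairs.

If the outer gaps of $A$ and $B$ face different runs, each run contains a narrow pair. If they face the same run, that run contains a narrow pair and the other contains the two remaining ends. In both cases each run has at least two edges.

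Finally, the outer gaps of $A$ and $B$ sum to more than $u_1+u_2-13\dg>157\dg$. So the two spans sum to less than $360\dg-167\dg-157\dg=36\dg$.
\end{proof}

We keep the hypotheses and notation of Proposition \ref{two}, and label the two edges so that $y_A\ge y_B$. Then $y_B\ge0.665-\frac37-\frac1{30}>\frac15$. Hence there are angles $\beta_A,\beta_B\in[\beta_0,\beta_1]$ with
\[
h(\beta_A)=y_A,\qquad h(\beta_B)=y_B .
\]
By \eqref{p2}, an edge of excess at least $0$ makes an angle at least $\beta_A$ with $A$ and at least $\beta_B$ with $B$. Both inequalities are strict if the edge is long. The next lemma bounds the excess of a run by the angle that this leaves free.

\begin{lemma}\label{run}
Let one of the runs $C,D$ have total excess $Y$. Let $\Theta$ be the length of the arc between $A$ and $B$ that contains it, and put $\varphi=\Theta-\beta_A-\beta_B$. Then
\[
Y\le\min(\varphi/6,\ \varphi/3).
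\]
If $Y=\varphi/6$, then $\varphi=0$ and every edge of the run has excess $0$.
\end{lemma}

\begin{proof}
\emph{Case 1: the run has no long edge.} Let its edges next to $A$ and $B$ have excesses $-p$ and $-p'$. These edges are distinct, so $Y\le-p-p'$. From $G\le y_A+\frac37-p+\frac1{30}$ we get $y_A-p>\frac15$.

By \eqref{p2}, the angle $\theta\in[0,\pi]$ between $A$ and the first edge satisfies $h(\theta)\ge y_A-p$. By \eqref{hfacts}, it follows that $\theta\ge\beta_A-3p$. The same argument applies at $B$. Hence $\varphi\ge-3(p+p')$, and $Y\le\min(0,\varphi/3)$. Both assertions follow.

In the remaining cases the run has a long edge, so $\varphi>0$. It suffices to prove $Y<\varphi/6$.

\emph{Case 2: the run has at least two long edges.} Let $\sigma$ be the angle between the first and the last long edge. Then $\sigma<\varphi$ and $\sigma<36\dg$. By Lemma \ref{pairs}, $Y\le b(\sigma)\le\sigma/6<\varphi/6$.

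\emph{Case 3: the run has exactly one long edge $c$.} Let $c'$ be another edge of the run, at angle $\sigma$ from $c$. Then $Y\le y_c+y_{c'}$, so we may assume $y_c+y_{c'}>0$. The argument is symmetric in $A$ and $B$, so assume that $c'$ lies between $c$ and $B$. Let $\theta$ be the angle from $c'$ to $B$ along the arc.

Multiply the inequalities \eqref{p3} for $B,c$ and for $B,c'$. Since $(1+y_c)(1+y_{c'})>(1-y_c)(1-y_{c'})$, we obtain
\[
\cos\frac\theta2\,\cos\frac{\theta+\sigma}2\le\frac{1-y_B}{1+y_B}=\cos^2\frac{\beta_B}2 .
\]
By the product formula for cosines,
\[
\cos\Big(\theta+\frac\sigma2\Big)\le\cos\beta_B+1-\cos\frac\sigma2\le\cos\beta_B+\frac{\sigma^2}8\le\cos\Big(\beta_B-\frac\sigma{10}\Big).
\]
The last step holds because $\sigma<0.63$ and the sine exceeds $0.9$ on $[\beta_0-3.6\dg,\beta_1]$. Hence $\theta+\frac\sigma2\ge\beta_B-\frac\sigma{10}$, and so $\varphi>\frac25\sigma$.

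On the other hand, $Y\le\min(b(\sigma),\frac1{30})\le\sigma/15$. Indeed, for $\sigma\le\frac\pi6$ this follows from convexity and $b(\frac\pi6)<0.0347<\frac\pi{90}$. For $\sigma\ge\frac\pi6$ it follows from $\frac1{30}<\frac\pi{90}$. Therefore $Y<\varphi/6$.
\end{proof}

Label the runs so that the arcs containing $C$ and $D$ have lengths $\pi-\varepsilon$ and $\pi+\varepsilon$, with $\varepsilon\ge0$. For $\lambda\in[0,1]$, Lemma \ref{run} gives $Y_C\le(1+\lambda)\varphi_C/6$ and $Y_D\le\varphi_D/6$. Adding $y_A+y_B$, we obtain
\begin{equation}\label{master}
G-\frac23\le f_\lambda(\beta_A)+f_\lambda(\beta_B)-\frac{\lambda\varepsilon}6,
\end{equation}
where
\[
f_\lambda(\beta):=h(\beta)-\frac13-\frac{2+\lambda}6\Big(\beta-\frac\pi2\Big).
\]
The function $f_\lambda$ is convex on $[\beta_0,\beta_1]$ and vanishes at $\frac\pi2$. For $\lambda\le\frac14$ we have $f_\lambda(\beta_0)<-\frac2{15}+\frac38\cdot0.34<0$. So there is an absolute constant $c_0>0$ such that
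\begin{equation}\label{decay}
f_\lambda(\beta)\le-c_0\big(\tfrac\pi2-\beta\big)\qquad\text{for }\beta_0\le\beta\le\tfrac\pi2,\ \ 0\le\lambda\le\tfrac14 .
\end{equation}

\subsection{Proof of Theorem \ref{poly}}\label{sec:poly}
The family in the statement is closed, is admissible by \eqref{p2}, and has $G=\frac23$. Now take any closed admissible family with $G\ge\frac23$. By Lemma \ref{spread} it is spread, so the results of the previous subsection apply.

\smallskip\noindent\emph{Case 1: $y_A\le\frac13$.}
By \eqref{master} with $\lambda=0$ and \eqref{decay}, we have $G=\frac23$, $\beta_A=\beta_B=\frac\pi2$, and $Y=\varphi/6$ for both runs. By Lemma \ref{run}, both arcs have length $\pi$, and all edges other than $A,B$ have length $\frac12$. So $A$ and $B$ are opposite edges of length $\frac23$. Every other edge makes an angle at least $\frac\pi2$ with both, and is therefore perpendicular to them. Closedness forces the two runs to have the same size. This is the family in the statement.

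\smallskip\noindent\emph{Case 2: $y_A=\frac13+a$ with $0<a\le\frac2{21}$.}
Put $\delta=y_A-y_B\ge0$, so that $x_A-x_B=\delta/2$. Apply \eqref{row} with $J=C\cup D$. We have $|J|\ge4$, $\sum_Jy_j\ge\delta-2a$ and $\sum_Jz_j=-z_A-z_B$. Hence
\[
3a+\Big(1-\frac{x_A}2\Big)(\delta-2a)\le x_A^2-x_Ax_B\cos\varepsilon\le\frac{x_A\delta}2+\frac{x_A^2\varepsilon^2}2 .
\]
The coefficient of $\delta$ on the left is at least that on the right. So $(1+x_A)a\le x_A^2\varepsilon^2/2$. Since $x_A\le\frac57$, we get
\begin{equation}\label{tilt}
0<a\le\varepsilon^2/6 .
\end{equation}

If $y_B\ge\frac13$, take $\lambda=1$ in \eqref{master}. Since $h'<\frac12$, both values of $f_1$ are at most $0$. Thus $G\le\frac23-\frac\varepsilon6<\frac23$.

If $y_B<\frac13$, take $\lambda=\frac14$. Then $f_\lambda(\beta_B)\le0$ by \eqref{decay}. Also $\beta_A-\frac\pi2\ge2a$ by \eqref{hfacts}, so $f_\lambda(\beta_A)\le a/4$. By \eqref{tilt}, $a^2\le\frac2{21}\cdot\frac{\varepsilon^2}6$, which gives $a<\varepsilon/6$. Thus $G-\frac23\le\frac a4-\frac\varepsilon{24}<0$.

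Both alternatives contradict $G\ge\frac23$, so Case 2 does not occur. \qed

\section{Polygons with an odd number of edges: Proof of Theorem \ref{odd}}\label{sec:odd}

Let $n$ be large and odd, and put $\nu=n^{-1/2}$. By \eqref{piG}, we must show that $G_n=\frac23-\frac89\nu+O(\nu^2)$.

\subsection{The lower bound}
Write $n=2k+3$ and $q=2\lfloor\frac{k+1}2\rfloor$, and let $\eta>0$ be small. Take $n-2$ edges of length $\frac12$: $k$ in direction $0$, $q/2$ in each of the directions $\pi\pm\eta$, and $k+1-q$ in direction $\pi$. Add two edges in the directions $\pm\frac{\pi-\eta}2$, each of excess $h(\frac{\pi-\eta}2)$, and let $x$ be their length.

This family is admissible by \eqref{p2}. Its sum is the real number
\[
-\tfrac12+\tfrac q2(1-\cos\eta)+2x\sin\tfrac\eta2 .
\]
Since $q=n/2+O(1)$, the sum vanishes for some $\eta=2\nu+O(\nu^2)$. Hence
\begin{equation}\label{low}
G_n\ge2h\Big(\frac{\pi-\eta}2\Big)=\frac23-\frac89\nu+O(\nu^2).
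\end{equation}

\subsection{The upper bound}
Take a closed admissible family with $G=G_n$. By \eqref{row}, applied with $J$ consisting of all other indices, every excess is at most $\frac13+O(\nu^2)$.

\smallskip\noindent\emph{Step 1: two nearly opposite edges.}
Delete a shortest edge. By \eqref{low}, the remaining family has total excess $G'\ge(1-\frac1n)G\ge\frac23-O(\nu)$.

Three consecutive gaps of the remaining family enclose at most three original edges. The other original edges have total length at least $(n-6)/2$, and their sum has modulus at most $3$. As in the proof of (S2), the three gaps sum to at most $\pi+O(\nu^2)$. So the remaining family is spread, and Proposition \ref{two} applies to it.

Now use \eqref{master} with $\lambda=\frac14$, together with \eqref{decay} and $\beta_A,\beta_B\le\frac\pi2+O(\nu^2)$. We find that
\[
y_A=\tfrac13+O(\nu),\qquad y_B=\tfrac13+O(\nu),\qquad\varepsilon=O(\nu).
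\]

\smallskip\noindent\emph{Step 2: two clusters.}
Restore the deleted edge. A long edge other than $A,B$ makes an angle at least $\frac\pi2-O(\nu)$ with both. So its direction is within $O(\nu)$ of a direction perpendicular to $A$, and by \eqref{p2} its excess is $O(\nu)$. By the last part of Lemma \ref{pairs}, these edges have total excess $O(\nu)$. Since $G-y_A-y_B\ge-O(\nu)$, it follows that
\[
\sum_{j\ne A,B}|y_j|=O(\nu).
\]
By \eqref{p2} again, every edge other than $A,B$ has direction within $O(\nu)$ of a direction perpendicular to $A$.

These edges therefore form two runs $C,D$, with $k_1>k_2$ edges and with spans $\sigma_C,\sigma_D=O(\nu)$. The sizes differ because $n$ is odd. Closedness and $|z_A+z_B|=O(\nu)$ give
\[
\frac{k_1}2\Big(1-\frac{\sigma_C^2}8\Big)-O(\nu)\le\Big|\sum_{j\in C}z_j\Big|\le\frac{k_2}2+O(\nu).
\]
Thus $1\le k_1-k_2\le k_1\sigma_C^2/8+O(\nu)$. The right side is $O(1)$, so $k_1,k_2=n/2+O(1)$, and then
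\begin{equation}\label{span}
\sigma_C\ge4\nu-O(\nu^2).
\end{equation}

\smallskip\noindent\emph{Step 3: the first-order estimate.}
Let $P$ be $A$ or $B$, and let $c$ be an edge adjacent to it, with gap $\theta=\frac\pi2+O(\nu)$. Expanding \eqref{p2} gives
\[
y_P+\tfrac89y_c\le\tfrac13+\tfrac49\big(\theta-\tfrac\pi2\big)+O(\nu^2).
\]
The four such gaps sum to $2\pi-\sigma_C-\sigma_D$. Let $E$ be the total excess of the four extreme edges of $C$ and $D$. Adding the four inequalities and halving, we obtain
\[
y_A+y_B+\tfrac49E\le\tfrac23-\tfrac29(\sigma_C+\sigma_D)+O(\nu^2).
\]
Apply Lemma \ref{pairs} to the two extreme edges of each run, and separately to its other edges. Each of these four sets has total excess at most $O(\nu^2)$. Hence $G-y_A-y_B-\frac49E\le O(\nu^2)$. With \eqref{span}, this gives
\[
G_n\le\tfrac23-\tfrac89\nu+O(\nu^2).
\]
Together with \eqref{low}, this proves Theorem \ref{odd}. \qed

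\section{Discussion and Future Work}
For the two-erasure error, the optimal polygon with an even number $n\ge6$ of edges is a rectangle with two edges of length $4$ and $n-2$ edges of length $3$, up to scale. This contrasts with phase retrieval, where the optimal polygons are equilateral whenever the number of edges has an odd factor \cite{XXZ}.

The exact value of $\pi_n$ for odd $n\ge5$ remains open, and we do not decide whether the house of \cite{ABDLR} is a global minimizer. The proof of Theorem \ref{odd} shows that, for large odd $n$, an optimal polygon is again close to a rectangle, with one long side bent through an angle of order $n^{-1/2}$. It would also be of interest to treat more than two erasures, and frames in $\mathbb C^2$. In the complex case the edges lie in $\mathbb R^3$, and the cyclic order used throughout this paper is no longer available.

\end{document}
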